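\documentclass[twocolumn,amsmath,amssymb,nofootinbib,aps]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\hM}{\widehat M}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Scalar mass and self-couplings in coupled technicolor models to all planar orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When technicolor (TC) and QCD are coupled through extended technicolor (ETC), logarithmic self-energies have been argued to give a light composite Higgs boson. The existing estimates use the ladder approximation and an assumed scalar wave function. We obtain results that hold to all orders in the TC and QCD couplings, at leading order in $1/N$, with ETC exchange represented by four-fermion terms. The scalar pole mass obeys an exact sum rule, which turns the Nambu relation into the inequality $M_H^2\geq4\sum_iw_im_i^2$. Here $m_i$ are the fermion masses at the ETC scale and $w_i$ are weights determined by their contributions to the Fermi scale. The same proof applies to the complete rainbow-ladder Bethe-Salpeter equation. The scalar does become light as the ETC scale $M_E$ grows, but in the 't~Hooft limit only as $(\ln M_E)^{-1/11}$. Its zero-momentum self-couplings are fixed by the moments of one probability measure. The trilinear and quartic couplings, relative to their tree-level Standard Model values, satisfy $-1/3\leq\kappa_3<1$ and $(3\kappa_3-1)^2/2-1\leq\kappa_4\leq1$.
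\end{abstract}

\maketitle

\section{Introduction}

Whether the Higgs boson of the Standard Model (SM) is elementary or composite remains an open question. In superconductors and in QCD the scalar associated with symmetry breaking is a fermion pair. Technicolor (TC)~\cite{tc} applies this idea to the electroweak theory, and extended technicolor (ETC) passes the breaking on to quarks and leptons. Such models must make the ETC bosons heavy enough to suppress flavor violation, and must explain why the scalar is much lighter than the TC scale $\mu\sim1$~TeV.

Doff and Natale~\cite{dn}, building on Ref.~\cite{adn}, proposed to meet both requirements with coupled Schwinger-Dyson equations (SDEs) for TC and QCD. In their scenario each sector receives an effective bare mass, and the TC self-energy takes the hard form
\be
\Sigma(p^2)\approx\mu\left[1+\delta_1\ln(1+p^2/\mu^2)\right]^{-\delta_2}.
\label{hard}
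\ee
They inserted the self-energy, in place of the scalar wave function, into the normalization condition of the Bethe-Salpeter equation (BSE). With the rainbow and angle approximations they found $M_H=105$--$149$~GeV for $\mu=1$~TeV. They also found a trilinear coupling close to the SM one. The method comes from Ref.~\cite{dnr}, and the mass and the coupling were studied further in Refs.~\cite{later}. The error of these approximations is not known.

Other calculations of the scalar mass also truncate the gauge dynamics. The relation $M_H=2m$ of Nambu and Jona-Lasinio (NJL)~\cite{njl} and its generalizations~\cite{vz} concern pure four-fermion models. Gauge interactions have been included at leading logarithmic accuracy~\cite{bhl} and in the ladder approximation, where $M_H$ can fall to about $\sqrt2$ times the infrared fermion mass~\cite{hash}. The model closest to ours is that of Lane~\cite{lane14}, in which the top quark and technifermions are coupled by strong ETC. It was solved at large $N$ with the TC interaction neglected.

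In this work we keep the gauge interactions in full, at leading order in $1/N$. Our main result is the sum rule
\be
M_H^2=4\sum_iw_im_i^2+\Delta,\qquad\Delta\geq0,
\label{main}
\ee
valid when the scalar is lighter than the pseudo-Goldstone bosons. The $m_i$ are the self-energies at the ETC scale, the weights $w_i\geq0$ add up to one, and $\Delta$ is given by an explicit quadratic form. Without any condition on the pseudo-Goldstone bosons, $M_H\geq2\min_im_i$. These statements hold for running or walking TC of any strength. We also find when and how fast the scalar becomes light, and we constrain all of its zero-momentum self-couplings.

Several of our tools are standard. Positivity of the measure and the splitting of the propagator by chirality come from the QCD inequalities~\cite{wein,wit,vw}. The spectral form of the condensate is due to Banks and Casher~\cite{bc}. A mean-field treatment of the lattice gauged NJL model appears in Ref.~\cite{azc}. To our knowledge, Eq.~(\ref{main}) and the bounds on the self-couplings are new.

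Section II defines the models. In Sec.~III we derive the sum rule, and in Sec.~IV we treat the condition on the pseudo-Goldstone bosons. Section V relates the scalar mass to the condensates and gives its behavior at large ETC scale. In Sec.~VI we compare with the observed Higgs mass and with Ref.~\cite{dn}. The self-couplings are discussed in Sec.~VII, and we conclude in Sec.~VIII.

\section{Coupled TC models}

Consider Dirac fermions $\psi_i$, each charged under a vectorlike gauge group, TC or QCD. Below a cutoff $\Lambda$ of the order of the ETC mass $M_E$, the Euclidean Lagrangian is
\be
\mathcal L=\mathcal L_g+\sum_i\bar\psi_iD_i\psi_i-\frac12\sum_{ij}G_{ij}\,\bar\psi_i\psi_i\,\bar\psi_j\psi_j+\cdots.
\label{lag}
\ee
Here $\mathcal L_g$ is the gauge part, and the dots are the pseudoscalar and charged terms required by electroweak symmetry. The matrix $G$ is symmetric with nonnegative entries and is otherwise arbitrary. Its off-diagonal entries couple the TC and QCD gap equations. We neglect the electroweak gauge couplings and the ordinary fermions lighter than the top quark.

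At leading order in $1/N$ the auxiliary fields $\phi_i$ that linearize Eq.~(\ref{lag}) are classical, and only connected fermion contractions survive. The vacuum values $\phi_i=m_i>0$ act as bare masses. Up to a scheme-dependent factor $1+O(\alpha(\Lambda))$, they are the self-energies $\Sigma_i(\Lambda^2)$.

We regulate the theory with naive fermions on a lattice of spacing $1/\Lambda$, and set $\Lambda=1$ until Sec.~V. Omitting the species label,
\be
D=\tfrac12\gamma_0(T-T^\dagger)+D',\qquad S=(D+m)^{-1}.
\label{dirac}
\ee
The covariant shift $T$ by one step in time is unitary, and the $\gamma$ matrices are Hermitian. The operator $D'$ is bounded, of finite range, anti-Hermitian and diagonal in time, and it anticommutes with $\gamma_5$. Brackets $\langle\cdots\rangle$ denote an average over backgrounds with a positive, translation-invariant measure that does not depend on $\phi_i$. The trace runs over spin, color and degenerate flavors, with a factor $1/16$ for the doublers. Two cases are included.

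(i) \emph{Gauge theory.} Here $D'$ is the spatial hopping term and the measure is that of the gauge field. At large $N$ this contains all planar diagrams and the nonperturbative effects of the same order. Fermion determinants with fixed masses may be included to reproduce the running coupling.

(ii) \emph{Rainbow-ladder approximation.} Take trivial links and add $i\gamma_\mu A_\mu(x)$ to $D'$. Let $A_\mu$ be a Gaussian Hermitian matrix field with covariance $\delta^{ad}\delta^{bc}K_{\mu\nu}(x-y)/N$, where $K$ is positive semidefinite. As $N\to\infty$ only noncrossing contractions survive, and the $A_\mu(x)$ become bounded operators in an algebra with a positive trace~\cite{planar}. The noncrossing contractions are the rainbows of the SDE and the ladders of the BSE, with all Dirac structures retained. Taking $K$ proportional to the Landau-gauge propagator gives the coupled equations of Ref.~\cite{adn} in their four-fermion form.

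In both cases the gap equations are
\be
m_i=\sum_jG_{ij}c_j,\qquad c_j=\langle\tr S_j(0,0)\rangle.
\label{gap}
\ee
Masses $m_i\sim\mu\ll\Lambda$ are known to require a nearly critical $G$~\cite{strong}. The sum rule will apply to any positive solution of Eq.~(\ref{gap}).

Since $S(0,x)=\gamma_5S(x,0)^\dagger\gamma_5$, the pseudoscalar and scalar correlators at a timelike momentum of mass $M$ are
\begin{align}
\Pi_P(M)&=\sum_xe^{Mx_0}\langle\tr S(x,0)^\dagger S(x,0)\rangle,\label{pip}\\
\Pi_S(M)&=-\sum_xe^{Mx_0}\langle\tr S(x,0)S(0,x)\rangle.\label{pis}
\end{align}
Let $m_P$ be the supremum of the $M$ for which Eq.~(\ref{pip}) converges for every species. By the Schwarz inequality, Eq.~(\ref{pis}) also converges for $M<m_P$.

A fluctuation $f_i$ of $\phi_i$ changes $c_i$ by $\Pi_{S,i}f_i$. A scalar pole therefore occurs when
\be
f_i=\sum_jG_{ij}\Pi_{S,j}(M_H)f_j
\label{pole}
\ee
has a nonzero solution. This is the pole condition of the inhomogeneous BSE. The normalization condition only fixes the residue.

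Finally, define
\be
v_i^2(M)=m_i^2\,\frac{\Pi_{P,i}(M)-\Pi_{P,i}(0)}{\hM^2},
\label{vi}
\ee
where $\hM=2\sinh(M/2)$ equals $M$ up to corrections of relative order $M^2/\Lambda^2$. The average in Eq.~(\ref{pip}) is nonnegative and even in $x$, so $e^{Mx_0}$ may be replaced by $\cosh Mx_0$. Since $S$ is not diagonal in time, $v_i^2(M)>0$.

A local rotation $m_i\to m_ie^{\pm i\gamma_5\pi/v}$ induces the kinetic term $\frac12(\partial\pi)^2\sum_iv_i^2(0)/v^2$ for the Goldstone field. Hence
\be
v^2=\sum_iv_i^2(0)=(246\ \mathrm{GeV})^2,
\ee
which is the exact counterpart of the Pagels-Stokar formula~\cite{ps}.

\section{Scalar mass}

\subsection{An identity for the scalar correlator}

Fix one species and $0<M<m_P$. For kernels $A(x,y)$ that depend on the background in a translation-covariant way, define the inner product
\be
(A,B)=\sum_x\langle\tr A(x,0)^\dagger B(x,0)\rangle.
\ee
By translation invariance we may equally sum over the second argument with the first one fixed. Let $O$ be a bounded covariant operator of finite range. The two forms of the inner product show that left and right multiplication by $O$ have norm at most $\|O\|$, and that their adjoints are left and right multiplication by $O^\dagger$.

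We introduce the external momentum through
\be
A_M(x,y)=e^{M(x_0-y_0)/2}A(x,y).
\ee
The equations for the propagator become
\be
(D_M+m)S_M=S_M(D_M+m)=1.
\label{eom}
\ee
Because $D'$ is diagonal in time,
\[
D_M=D'+\tfrac12\gamma_0\left(e^{-M/2}T-e^{M/2}T^\dagger\right),
\]
and therefore
\be
D_M+D_M^\dagger=-\hM\,\Gamma,\qquad\Gamma=\tfrac12\gamma_0(T+T^\dagger).
\label{herm}
\ee
The operator $\Gamma$ is Hermitian, anticommutes with $\gamma_5$, and has $\|\Gamma\|\leq1$.

Write $S_M=X+Y$, where $X$ commutes with $\gamma_5$ and $Y$ anticommutes with it. Kernels of these two types are orthogonal because of the spin trace. Equations (\ref{pip}) and (\ref{pis}) then read
\begin{align}
\Pi_P(M)&=(Y,Y)+(X,X),\nonumber\\
\Pi_S(M)&=(Y,Y)-(X,X).
\label{xy}
\end{align}
In particular, $X$ and $Y$ have finite norm.

We need two consequences of Eq.~(\ref{eom}). First, take the inner product of $S_M(D_M+m)=1$ with $S_M$. By Eq.~(\ref{herm}), the real part is
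\be
m\,\Pi_P(M)-\tfrac12\hM\,(S_M,S_M\Gamma)=c.
\ee
The same step at $M=0$ gives the usual Ward identity
\be
c=m\,\Pi_P(0).
\label{ward}
\ee
Since $(S_M,S_M\Gamma)=2\re(X\Gamma,Y)$, subtraction yields
\be
m\left[\Pi_P(M)-\Pi_P(0)\right]=\hM\,\re(X\Gamma,Y).
\label{one}
\ee

Second, the part of $(D_M+m)S_M=1$ that anticommutes with $\gamma_5$ is $D_MX+mY=0$. Its inner product with $X\Gamma$ gives
\[
m\,(X\Gamma,Y)=-(X,D_MX\Gamma).
\]
The adjoint of the map $A\mapsto D_MA\Gamma$ is $A\mapsto D_M^\dagger A\Gamma$. Taking the real part and using Eq.~(\ref{herm}) again,
\be
m\,\re(X\Gamma,Y)=\tfrac12\hM\,(X\Gamma,\Gamma X).
\label{two}
\ee

Equations (\ref{one}) and (\ref{two}) express the quantity in Eq.~(\ref{vi}) through $X$ alone:
\be
v_i^2(M)=\tfrac12(X\Gamma,\Gamma X).
\label{vx}
\ee
On the other hand, $\Pi_P(M)-\Pi_S(M)=2(X,X)$ by Eq.~(\ref{xy}). Combining the two relations, we obtain
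\begin{multline}
m_i^2\left[\Pi_{P,i}(0)-\Pi_{S,i}(M)\right]\\
=(4m_i^2-\hM^2)\,v_i^2(M)+\cD_i(M),
\label{ident}
\end{multline}
where
\be
\cD_i(M)=2m_i^2\left[(X,X)-(X\Gamma,\Gamma X)\right]\geq0.
\label{defect}
\ee
The sign follows from the Schwarz inequality and $\|\Gamma\|\leq1$. Equations (\ref{vx})--(\ref{defect}) extend to $M=0$ by continuity.

\subsection{Sum rule for the coupled system}

Multiply Eq.~(\ref{pole}) by $c_i$ and sum over $i$. The symmetry of $G$ and the gap equations (\ref{gap}) eliminate the ETC couplings:
\[
\sum_ic_if_i=\sum_im_i\Pi_{S,i}(M_H)f_i.
\]
Put $f_i=r_im_i$, so that $r_i$ is proportional to the Yukawa coupling of species $i$ divided by its mass. Using Eq.~(\ref{ward}),
\be
\sum_ir_im_i^2\left[\Pi_{P,i}(0)-\Pi_{S,i}(M_H)\right]=0.
\label{contract}
\ee
By Eq.~(\ref{ident}), every scalar pole below $m_P$ therefore satisfies
\be
\hM_H^2\sum_ir_iv_i^2=\sum_ir_i\left(4m_i^2v_i^2+\cD_i\right),
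\label{sumrule}
\ee
with $v_i^2$ and $\cD_i$ evaluated at $M_H$.

For a Higgs-like scalar the $r_i$ have a common sign. This is automatic for the lightest pole as long as $\Pi_{S,i}\geq0$ up to that pole. We assume this from now on. It holds when the masses are far below the cutoff, where $\Pi_{S,i}$ is dominated by its positive quadratic divergence.

To see the common sign, note that the matrix $W_{ij}(M)=G_{ij}\Pi_{S,j}(M)$ has nonnegative entries. Since $\Pi_{S,j}(0)<\Pi_{P,j}(0)$, Eqs.~(\ref{gap}) and (\ref{ward}) give $\sum_jW_{ij}(0)m_j<m_i$. The spectral radius of $W(0)$ is thus below one. By the Perron-Frobenius theorem, the spectral radius of $W(M)$ is an eigenvalue with a nonnegative eigenvector. The lightest pole occurs where this radius first reaches one, so we may take $r_i\geq0$.

We conclude that, if $M_H<m_P$,
\be
\hM_H^2\geq4\sum_iw_im_i^2,\qquad w_i=\frac{r_iv_i^2(M_H)}{\sum_jr_jv_j^2(M_H)}.
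\label{bound}
\ee
The difference between the two sides is $\Delta=\sum_ir_i\cD_i/\sum_ir_iv_i^2$. This proves Eq.~(\ref{main}).

For free fermions, $X$ is proportional to the unit matrix in spin. Then $\cD_i(0)=O(m_i^4)$ comes only from momenta near the cutoff, whereas $m_i^2v_i^2(0)$ is of order $m_i^4\ln(\Lambda/m_i)$. The factor 4 therefore cannot be increased, and one recovers the NJL relation.

In continuum notation, $\cD_i=m_i^2\|[\gamma_0,X]\|^2$. Gauge fields give $X$ a spin dependence, and this can only raise $M_H$ above the Nambu value formed with the $m_i$. The top-quark loop, which has been proposed as a way to lower the scalar mass~\cite{ffs}, is included in Eq.~(\ref{sumrule}). It lowers the bound only by moving weight to a lighter species.

\subsection{Terms generated at the cutoff}

A different regulator, or the momentum dependence of the ETC propagator, adds local terms for the auxiliary fields. Such effects can shift the pole even without gauge interactions~\cite{hk}. Suppose that we add
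\[
\sum_i\left[\tfrac12\zeta_i(\partial\phi_i)^2+\tfrac14\lambda_i\phi_i^4\right],\qquad\zeta_i,\lambda_i\geq0.
\]
Then $c_i\to c_i-\lambda_im_i^3$ in Eq.~(\ref{gap}), and $\Pi_{S,i}\to\Pi_{S,i}+\zeta_i\hM^2-3\lambda_im_i^2$ in Eq.~(\ref{pole}). The same contraction gives
\begin{multline}
\hM_H^2\sum_ir_i(v_i^2+\zeta_im_i^2)\\
=\sum_ir_i\left(4m_i^2v_i^2+\cD_i+2\lambda_im_i^4\right).
\end{multline}
Equation (\ref{bound}) survives once the additional contributions $\zeta_jm_j^2$ to the Fermi scale are included in the denominator of $w_i$.

\section{Pseudo-Goldstone bosons}

In case (i), $m_P$ is the lowest pseudoscalar mass of the gauge theories with explicit fermion masses $m_i$. In the TC sector this is the mass of the pseudo-Goldstone bosons in flavor channels that the four-fermion terms do not affect. In the top sector it is about twice the top mass. Reference~\cite{dn} estimates 160~GeV for the lightest pseudo-Goldstone boson, so $M_H<m_P$ is the situation considered there.

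The opposite case is controlled by the exponential bound of Vafa and Witten~\cite{vw}. We derive the form needed here by the argument of Combes and Thomas~\cite{ct}. For real $M$, Eq.~(\ref{herm}) bounds the Hermitian part of $D_M+m$ below by $m-|\hM|/2$. Hence
\be
\|(D_M+m)^{-1}\|\leq\frac1{m-|\hM|/2},\qquad|\hM|<2m.
\ee
An imaginary part of $M$ only conjugates $D_M$ by a unitary operator, so the inverse is analytic in a strip. It equals $S_M$ on the imaginary axis, and therefore throughout the strip. Thus $\Pi_P(M)$ is finite for $\hM<2m$, which means that $\widehat m_P\geq2\min_im_i$.

Using this when $M_H\geq m_P$, and Eq.~(\ref{bound}) otherwise, we find in all cases
\be
\hM_H\geq2\min_im_i.
\label{minbound}
\ee

\section{TC condensate and a light scalar}

We now ask whether a hard self-energy makes the scalar light at all. We restore $\Lambda$ and drop power corrections in $1/\Lambda$.

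Let $d\rho_i(\lambda)$ be the density of eigenvalues of $iD_i$ per unit volume. Then~\cite{bc}
\be
m_ic_i=\int d\rho_i(\lambda)\,z,\qquad z=\frac{m_i^2}{\lambda^2+m_i^2}\in(0,1].
\label{z}
\ee
We write $d\nu(z)$ for the positive measure obtained by changing variables to $z$ and adding all species. At $M=0$ we have $X=m/(m^2-D^2)$, so Eq.~(\ref{xy}) gives
\be
E\equiv\sum_im_i^2\left[\Pi_{P,i}(0)-\Pi_{S,i}(0)\right]=2\int z^2\,d\nu.
\label{E}
\ee

In the rest of this section we consider case (i) with a single light doublet, meaning that all $r_i$ are equal. This is exact for $G_{ij}=m_im_j/\sum_km_kc_k$, a choice that realizes any prescribed set of masses. It holds up to power corrections whenever the unit eigenvalue of $G_{ij}\Pi_{P,j}(0)$ is simple and stays separated from the others.

The K\"all\'en-Lehmann representation of $\Pi_S$ turns Eq.~(\ref{contract}) into
\be
E=M_H^2\int_{m_S^2}^\infty\frac{d\varrho(s)}{1-M_H^2/s},\qquad d\varrho\geq0,
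\label{kl}
\ee
where $m_S$ is the lowest scalar threshold of the gauge theories. Let
\[
v_S^2=\int d\varrho=\sum_im_i^2\left.\frac{d\Pi_{S,i}}{dM^2}\right|_{M=0}.
\]
The right-hand side of Eq.~(\ref{kl}) increases with $M_H$ and lies between $M_H^2v_S^2$ and $M_H^2v_S^2/(1-M_H^2/m_S^2)$. There is thus at most one pole below $m_S$, and there is one whenever $E<v_S^2m_S^2$. It satisfies
\be
\frac{v_S^2}{E}\leq\frac1{M_H^2}\leq\frac{v_S^2}{E}+\frac1{m_S^2}.
\label{twosided}
\ee
The second inequality is trivially true if $M_H\geq m_S$.

Now let $\Lambda\to\infty$ with the renormalized masses and gauge scales fixed, so that $m_S$ is fixed. For asymptotically free groups the running masses behave as
\be
\overline m_i(\ell)\simeq a_i\,\ell^{-\eta_i},\qquad\ell=\ln(p^2/\mu^2).
\ee
For $SU(N)$ with $n_f$ fundamental flavors, $\eta=9C_F/(11N-2n_f)$. This exponent plays the role of $\delta_2$ in Eq.~(\ref{hard}).

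The cutoff dependence comes from short distances. There the correlators are those of the free propagator $\gamma\cdot x/(2\pi^2x^4)+m/(4\pi^2x^2)$, with running masses in place of $m$. If species $i$ has $d_i$ color and flavor components, then
\begin{align}
v_S^2&=\sum_i\frac{d_i}{8\pi^2}\int^Ld\ell\;\overline m_i^2\,[1+O(\alpha)]+\text{finite},\label{vuv}\\
E&=\sum_i\frac{d_i}{2\pi^2}\int^Ld\ell\;\overline m_i^4\,[1+O(\alpha)]+\text{finite},\label{euv}
\end{align}
with $L=\ln(\Lambda^2/\mu^2)$. These are the known leading logarithms~\cite{bhl}, and $v^2$ has the same ones as $v_S^2$. They provide a check of Sec.~III, since they give
\[
\cD_i(0)\simeq\frac{d_i}{2\pi^2}\int^Ld\ell\;\overline m_i^2\,(\overline m_i^2-m_i^2).
\]
This is positive because the running mass grows toward the infrared.

Let $\eta=\min_i\eta_i$. If $\eta>1/2$, both integrals converge, and Eq.~(\ref{twosided}) keeps $M_H$ away from zero. If $\eta\leq1/2$, then $v_S^2$ diverges. Moreover $E/v_S^2\to0$, because $\overline m_i(\ell)\to0$. In that case Eq.~(\ref{twosided}) gives $M_H^2v_S^2/E\to1$. Thus $M_H/\mu\to0$ if and only if $\eta\leq1/2$.

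For $1/4<\eta<1/2$, the quantity $E$ has a finite limit $E_\infty$, and
\be
M_H^2\simeq\frac{8\pi^2(1-2\eta)E_\infty}{\sum_{\eta_i=\eta}d_ia_i^2}\;L^{2\eta-1}.
\label{law}
\ee
In the 't~Hooft limit $\eta=9/22$, so that $M_H\propto L^{-1/11}$.

The boundary $\eta=1/2$ is familiar from the normalizability of hard solutions and the triviality of the gauged NJL model~\cite{half,dnr}. Equation (\ref{law}) gives the pole mass beyond that boundary, with a coefficient fixed nonperturbatively by Eq.~(\ref{E}). A hard self-energy does lower the scalar mass beyond the ladder approximation, but very slowly.

\section{Experimental constraints}

For $M_H=125$~GeV and heavier pseudo-Goldstone bosons, Eq.~(\ref{bound}) requires
\be
\Big(\sum_iw_im_i^2\Big)^{1/2}\leq62.5\ \mathrm{GeV}.
\label{num}
\ee
This holds for every TC group, representation and coupling strength.

The masses in Ref.~\cite{dn} were computed from the loops of degenerate technifermions alone. For that system Eq.~(\ref{minbound}) becomes $M_H\gtrsim2\Sigma(\Lambda^2)$. The reduction from $2\mu$ is therefore limited by the factor $\Sigma(\Lambda^2)/\mu$.

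Reference~\cite{dn} does not quote $\delta_1$ and $\delta_2$. As an illustration we use their one-loop values,
\be
\delta_1=\frac{(11N-2n_f)\,\alpha}{12\pi},\qquad\delta_2=\frac{9C_F}{11N-2n_f}.
\label{deltas}
\ee
We take $n_f=5$, $\mu=1$~TeV and $C_F\alpha=1.16$, the last being the value used there for $SU(3)$. Table~\ref{tab} shows the bound for $\Lambda^2/\mu^2=10^7$, the cutoff quoted in that work, and for a grand unified cutoff.

\begin{table}[t]
\centering
\begin{tabular}{cccc}\hline\hline
 & $M_H$ in & \multicolumn{2}{c}{Lower bound $2\Sigma(\Lambda^2)$}\\
$N$ & Ref.~\cite{dn} & $\Lambda^2/\mu^2=10^7$ & $\Lambda=10^{16}$ GeV\\\hline
2 & 0.105 & 0.58 & 0.29\\
3 & 0.142 & 0.62 & 0.32\\
4 & 0.149 & 0.64 & 0.35\\\hline\hline
\end{tabular}
\caption{Scalar masses in TeV. The last two columns evaluate Eq.~(\ref{minbound}) with Eqs.~(\ref{hard}) and (\ref{deltas}).}
\label{tab}
\end{table}

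With these parameters the quoted masses lie well below the bound. For $SU(3)$, reaching 125~GeV would need $1+0.53L\geq16^{23/12}$, or $L\gtrsim380$. The Planck scale corresponds to $L\approx74$.

The top quark does not remove the difficulty. One-loop QCD running from $\overline m_t=163$~GeV and $\alpha_s=0.108$ gives $m_t\approx66$~GeV at $10^{16}$~GeV, and larger values at lower cutoffs. In the model of Ref.~\cite{dn} the top mass is about one fifth of the technifermion self-energy. Even a technifermion weight of $0.1$ then makes the bound
\[
2\,(66\ \mathrm{GeV})\sqrt{0.9+0.1\times25}\approx240\ \mathrm{GeV}.
\]
To satisfy Eq.~(\ref{num}), technifermions with an appreciable weight must have masses at the ETC scale comparable to the top mass there, or smaller.

\section{Scalar boson self-couplings}

As in Ref.~\cite{dn}, we define the self-couplings at zero external momentum. The Higgs direction is the common rescaling $\phi_i=m_i(1+\xi)$, with $\xi=h/v$. This section applies to both cases of Sec.~II.

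Put $u=(1+\xi)^2-1$. By the gap equations, the quadratic term for the auxiliary fields is $\frac12(1+u)\sum_im_ic_i$. The spectrum of $iD_i$ is symmetric, so the fermion determinant contributes
\[
-\frac12\sum_i\int d\rho_i\,\ln[\lambda^2+m_i^2(1+u)].
\]
With Eq.~(\ref{z}), the potential measured from the vacuum is
\be
V=\frac12\int d\nu(z)\left[zu-\ln(1+zu)\right].
\label{pot}
\ee

By Eq.~(\ref{E}), $dP=2z^2d\nu/E$ is a probability measure on $(0,1]$. Let $b_k=\int z^kdP$ be its moments. For $|u|<1$,
\be
V=\frac E4\sum_{n\geq2}\frac{(-1)^n}{n}\,b_{n-2}\,u^n.
\label{series}
\ee
Since $u=2H^\dagger H/v^2-1$ for a doublet $H$, the operators $(H^\dagger H-v^2/2)^n$ appear with alternating signs. Their coefficients obey all the Hausdorff conditions
\be
\sum_{j=0}^k(-1)^j\binom kjb_{n+j}=\int z^n(1-z)^kdP\geq0.
\ee

Define $\kappa_3$ and $\kappa_4$ by
\be
V=E\left[\tfrac12\xi^2+\tfrac12\kappa_3\xi^3+\tfrac18\kappa_4\xi^4+\cdots\right].
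\ee
Both equal one for the tree-level SM potential with the same curvature. Substituting $u=2\xi+\xi^2$ in Eq.~(\ref{series}) gives
\be
\kappa_3=1-\tfrac43b_1,\qquad\kappa_4=1-8b_1+8b_2.
\label{kappas}
\ee
A probability measure on $(0,1]$ has $0<b_1\leq1$ and $b_1^2\leq b_2\leq b_1$. Eliminating the moments, we obtain
\begin{gather}
-\tfrac13\leq\kappa_3<1,\label{k3}\\
\tfrac12(3\kappa_3-1)^2-1\leq\kappa_4\leq1.\label{k4}
\end{gather}
Positivity alone cannot shrink this region. A measure concentrated at one value of $z$ gives the lower boundary in Eq.~(\ref{k4}). Measures concentrated near $z=0$ and at $z=1$ approach the upper one.

If each density $d\rho_i/d\lambda$ is nondecreasing in $|\lambda|$ in the continuum, one can say more. Since $z$ decreases with $|\lambda|$, Chebyshev's integral inequality with weight $z^2d\lambda$ gives
\be
b_1\leq\frac{\int z^3d\lambda}{\int z^2d\lambda}=\frac34,
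\ee
and hence $\kappa_3\geq0$.

Two known results follow as special cases. A flat density, as for a light fermion with a condensate, has $b_1=3/4$ and $b_2=5/8$. Then $\kappa_3=\kappa_4=0$, as in tadpole-induced symmetry breaking~\cite{induced}. A free fermion has $\int z^3d\rho_i=d_im_i^4/(8\pi^2)$ and shifts $\kappa_3$ by $-d_im_i^4/(3\pi^2E)$. For $E=M_H^2v^2$ this is the standard top-loop correction~\cite{kosy}, about $-0.1$. Equation (\ref{kappas}) shows that every species shifts $\kappa_3$ in this same direction, however strongly it interacts.

\section{Conclusions}

We have studied the scalar boson of coupled TC models without truncating the planar gauge dynamics and without assuming a wave function. In Secs.~III and IV we derived the sum rule (\ref{sumrule}) and the bounds (\ref{bound}) and (\ref{minbound}). The Nambu relation survives gauge interactions as a lower bound, provided that the fermion masses are taken at the ETC scale.

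In Sec.~V we confirmed the qualitative idea of Ref.~\cite{dn}: a sufficiently hard self-energy makes the scalar parametrically light. Section VI showed that, for a self-energy of the form (\ref{hard}) with one-loop parameters and $\mu=1$~TeV, the effect is too slow to give 125~GeV below the Planck scale. In Sec.~VII we reduced the self-couplings to a moment problem, with the trilinear coupling always below its tree-level SM value.

These results have definite limits. ETC exchange was treated as local, and the momentum dependence of the scalar vertices was not bounded. Models in which the Higgs is itself a pseudo-Goldstone boson lie outside Eq.~(\ref{lag}). We also omitted loops of composite fields and disconnected fermion contractions, which are of higher order in $1/N$ but need not be small for $N=3$ or for many flavors.

The disconnected contractions subtract from $E$ the variance per unit volume of $\sum_{x,i}m_i\tr S_i(x,x)$. They therefore have the sign needed to lower the scalar mass, and they are important for the light singlet seen in nearly conformal lattice theories~\cite{lat}. A coupled model that violates Eq.~(\ref{num}) must rely on one of these omitted effects, since no improvement of the planar TC kernel can make it consistent with the observed mass.

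\end{document}
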